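\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\pk}{\mathfrak{p}_k}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\pf}{\noindent\textit{Proof.} }
\newcommand{\fin}{\hfill$\blacksquare$\medskip}

\begin{document}
\title{Degenerate critical levels: sharp cut-offs and spectral windows smaller than $h$.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study the eigenvalues of an $h$-pseudodifferential operator on $\R^n$ near a degenerate critical level. Take a critical point of order $k$ and of real principal type, as in a theorem of Camus. We prove a trace formula for every test function of bounded variation, in a window of any size, uniformly in the energy. For a symbol independent of $h$ the remainder is $\Oh(h^{1-n})$, as at a regular level, and the contribution of the critical point at non-zero times has a complete expansion in windows almost as small as $h^{k/2}$. For any critical set of finite type, hence for every analytic symbol, the remainder is $\Oh(h^{2/3-n})$, whatever the singularities. Both remainders are optimal.\medskip\\
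Keywords: Semi-classical analysis; Trace formula; Weyl law; Critical levels.
\end{abstract}

\section{Introduction.}
Let $P_h$ be a self-adjoint $h$-pseudodifferential operator on $L^2(\R^n)$, with principal symbol $p_0$, whose spectrum in an interval $I$ consists of eigenvalues $\lambda_j(h)$. Their distribution in a window of size $\delta$ around an energy $E$ is measured by
\begin{equation}\label{gamma}
\gamma(E,\varphi,\delta)=\sum_{\lambda_j(h)\in I}\varphi\Big(\frac{\lambda_j(h)-E}{\delta}\Big).
\end{equation}
Trace formulae describe (\ref{gamma}) when $\delta=h$ and $\hat\varphi$ has compact support, so that only the classical motion over bounded times matters. These restrictions exclude indicator functions, which count eigenvalues, and they hide every scale finer than $h$. Our purpose is to remove them at a degenerate critical level.

Near a regular value of $p_0$, the number of eigenvalues in an interval is given by the Weyl volume up to $\Oh(h^{1-n})$, see \cite{Rob,DS,Ivr}. At a critical value, a trace formula was obtained by Brummelhuis, Paul and Uribe \cite{BPU} for non-degenerate critical manifolds. Non-zero periods of the linearized flow were included in \cite{KhD,Cam0}. Camus then considered critical points of order $k>2$: extrema in \cite{Cam1}, and points of real principal type in \cite{Cam2}. The main theorem of \cite{Cam2} is a complete expansion of their contribution, in terms $h^{(2n+j)/k-n}$ with possible logarithms. For $k\geq 2n$ this contribution dominates that of the regular part of the energy surface. Estimates uniform in $E$ are left open there.

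For the counting function at a critical level, the general remainder bounds known to us involve the volume of an energy shell. The method of Tulovskii and Shubin \cite{TS}, improved by H\"ormander \cite{Hor1}, gives $h^{-n}\Vol\{|p_0-E|\leq h^\mu\}$ for any $\mu<2/3$. For elliptic differential operators, Zielinski reached
\begin{equation}\label{ziel}
h^{-n}\Big(h+\sup_{|E'-E|\leq h^{1-\nu}}\Vol\{|p_0-E'|\leq h\}\Big),\qquad \nu>0,
\end{equation}
under a condition on the Hessian in \cite{Z1}, and without it for $n\geq3$ in \cite{Z2}. In the setting of \cite{Cam2} with $k\geq2n$, the bound (\ref{ziel}) is as large as the leading term of the trace formula. For a symbol vanishing to order $m$ on a hypersurface, it is $h^{1/m-n}$.

We show that this loss is not real. Under the hypotheses of \cite{Cam2} on the critical point, the remainder is $\Oh(h^{1-n})$, apart from an effect of the lower order symbols which we determine. One would like the same bound for all analytic symbols. This is false, but a bound independent of the singularity does exist: it is $\Oh(h^{2/3-n})$, and the exponent is exact.

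The proof cuts phase space into cells on which a standard estimate applies, as in Ivrii's rescaling technique \cite{Ivr}. Round cells are not sufficient in general, and we use thin plates which follow the sheets of the energy surface. A curved hypersurface is flat within $a$ over a length $a^{1/2}$, and the uncertainty principle $a\cdot a^{1/2}\geq h$ produces the thickness $h^{2/3}$. For a single sheet this idea goes back to \cite{Hor1}. The main work is to build the plates when several sheets collide in an arbitrary way. We do so by induction on the order of vanishing, in the spirit of the decompositions of \cite{BF,FP}.

\section{Hypotheses and main results.}
We write $z=(x,\xi)$. Let $P_h=p^w(x,hD_x,h)$, where $p\sim\sum h^jp_j$ is real and belongs to the class $S(\mathfrak m)$ of a tempered weight $\mathfrak m\geq1$, and $1+|p_0|\geq \mathfrak m/C$. Then $P_h$ is essentially self-adjoint for small $h$ \cite[Chapter 8]{DS}. We fix an energy $E_c$, put $\Sigma_{E_c}=p_0^{-1}(E_c)$, and number the hypotheses as in \cite{Cam2}.\medskip\\
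$(H_1)$ \textit{The set $p_0^{-1}([E_c-\varepsilon_0,E_c+\varepsilon_0])$ is compact for some $\varepsilon_0>0$.}\medskip\\
$(H_2)$ \textit{The only critical point of $p_0$ on $\Sigma_{E_c}$ is $z_0$, and
$$p_0(z)=E_c+\pk(z-z_0)+\Oh(|z-z_0|^{k+1}),$$
with $\pk$ a homogeneous polynomial of degree $k>2$.}\medskip\\
$(H_3)$ \textit{The Fourier transform $\hat\varphi$ belongs to $C_0^\infty(\R)$.}\medskip\\
$(H_4)$ \textit{The gradient of $\pk$ does not vanish on $\{\theta\in\mathbb S^{2n-1}:\pk(\theta)=0\}$.}\medskip\\
Our main theorem does not use $(H_3)$. In its second part, $(H_2)$ and $(H_4)$ are replaced by the following finite type condition.\medskip\\
$(H_2')$ \textit{At each point of $\Sigma_{E_c}$, some derivative of $p_0$ of order $\geq1$ is non-zero.}

\begin{remark}\rm
Under $(H_1)$, condition $(H_2')$ is automatic when $p_0$ is analytic near $\Sigma_{E_c}$, since the points violating it form a set which is both open and compact. It puts no restriction on the shape of the critical set.
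\end{remark}

\noindent\textbf{The lower order symbols.} Under $(H_2)$ we set $E_h=p(z_0,h)$, and we fix an integer $\sigma\in[2,k-1]$ such that
\begin{equation}\label{sigma}
p_j(z)-p_j(z_0)=\Oh(|z-z_0|^{k-\sigma j})\quad\text{near }z_0,\text{ for all } j\geq1 .
\end{equation}
This is not a hypothesis, because $\sigma=k-1$ is always allowed. If $p$ does not depend on $h$ we can take $\sigma=2$.\medskip

Let $\varepsilon>0$ be small, $I=[E_c-\varepsilon,E_c+\varepsilon]$ and $\Omega=\{|p_0-E_c|<3\varepsilon\}$. We compare (\ref{gamma}) with the Weyl integral of the full symbol,
$$W(E,\varphi,\delta)=(2\pi h)^{-n}\int_{\{p\in I\}}\varphi\Big(\frac{p(z,h)-E}{\delta}\Big)dz .$$
For $\psi\in C_0^\infty(\Omega)$ the microlocal versions are
$$\gamma_\psi=\Tr\,\psi^w\varphi\Big(\frac{P_h-E}{\delta}\Big),\qquad
W_\psi=(2\pi h)^{-n}\int\psi\,\varphi\Big(\frac{p-E}{\delta}\Big)dz .$$
We denote by $\|\varphi\|_{BV}$ the sum of $\sup|\varphi|$ and of the total variation of $\varphi$.

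\begin{theorem}\label{main}
Assume $(H_1)$. For $h$ small enough, all $\varphi$ of bounded variation, all $E\in\R$ and all $\delta>0$,
\begin{equation}\label{mainest}
|\gamma(E,\varphi,\delta)-W(E,\varphi,\delta)|\leq C\,\|\varphi\|_{BV}\,h^{-n}\,\mathcal R(h),
\end{equation}
and the same holds for $\gamma_\psi-W_\psi$. The constant $C$ is independent of $\varphi,E,\delta,h$, and $\mathcal R$ is as follows.\\
(1) Under $(H_2)$ and $(H_4)$,
$$\mathcal R(h)=h+h^{\frac23+\frac{1}{\sigma}(2n-\frac43)} .$$
Thus the remainder is $\Oh(h^{1-n})$ when $\sigma\leq 6n-4$. This covers all $n$ and $k$ if $p$ is independent of $h$, and all lower order symbols if $k\leq6n-3$.\\
(2) Under $(H_2')$ alone, $\mathcal R(h)=h^{2/3}$.\\
(3) With no further hypothesis, for any fixed $\nu>0$ and $N$,
$$\mathcal R(h)=h^{\frac23-\nu}+\sup_{E'}\Vol\{z\in\Omega:|p(z,h)-E'|\leq h^N\}.$$
\end{theorem}

Every term of $W$ above the remainder is therefore a term of $\gamma$. In particular, the leading terms found in \cite{Cam2} for non-integrable singularities hold for sharp cut-offs and in much smaller windows. Let $\mathrm{Lvol}(0)$ be the Liouville volume of $\{\pk=0\}$ in $\mathbb S^{2n-1}$.

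\begin{corollary}\label{cor}
Assume $(H_1)$, $(H_2)$, $(H_4)$. Let $\varphi$ have bounded variation and compact support, and let $\delta\to0$ with $h$.\\
(1) If $k>2n$ and $\delta/(h^{k/2n}+h^{k/\sigma})\to\infty$, then
$$\gamma(E_h,\varphi,\delta)=\frac{\delta^{2n/k}}{k(2\pi h)^n}\Big(\sum_\pm\langle t_\pm^{\frac{2n}k-1},\varphi\rangle\int_{\{\pm\pk>0\}}|\pk(\theta)|^{-\frac{2n}k}d\theta+o(1)\Big).$$
(2) If $k=2n$ and $\delta\geq h^{k/\sigma}$, then
$$\gamma(E_h,\varphi,\delta)=(2\pi h)^{-n}\Big(\frac{\mathrm{Lvol}(0)}{k}\,\delta\log\frac1\delta\int\varphi(t)dt+\Oh(\delta+h)\Big).$$
\end{corollary}

For smooth test functions the complete expansion also survives below the scale $h$. A window $\delta$ corresponds to times of order $h/\delta$, so the cut-off has to shrink in order to exclude the closed orbits near $z_0$.

\begin{theorem}\label{long}
Assume $(H_1)$ to $(H_4)$, and $0\notin\supp\,\hat\varphi$. Let $\psi\in C_0^\infty(\R^{2n})$ equal $1$ near $0$. Put $\psi_r(z)=\psi((z-z_0)/r)$, with $r=c_0(\delta/h)^{1/(k-2)}$ and $c_0>0$ small enough. For every $\nu>0$, uniformly for $h^{k/\sigma-\nu}\leq\delta\leq h$,
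$$\gamma_{\psi_r}(E_h,\varphi,\delta)\sim (2\pi h)^{-n}\delta^{\frac{2n}k}\sum_{j,l\geq0}\Lambda_{j,l}(\varphi)\,\delta^{\frac jk}\big(h\delta^{-\frac\sigma k}\big)^l .$$
The distributions $\Lambda_{j,l}$ do not depend on $\psi$, and
$$\Lambda_{0,0}(\varphi)=\lim_{R\to\infty}\int\varphi(\pk(z))\,\psi(z/R)\,dz .$$
\end{theorem}

For $\delta=h$ this is the expansion of \cite{Cam2} away from $t=0$. For $\sigma=2$ it extends to times $h^{1-k/2+\nu}$, and at the limit $\delta=h^{k/2}$ the parameter $h\delta^{-2/k}$ stops being small. The neighbourhood of $t=0$, which carries the Weyl terms and the logarithms, is not part of Theorem \ref{long}.

The remainders in parts (1) and (2) of Theorem \ref{main} cannot be improved.

\begin{proposition}\label{opt}
Let $E=E_c=0$, $\varphi=1_{]-\infty,0]}$ and $C_n=2^{1/3-n}/(n-1)!$.\\
(1) The symbol $p=(|z|^2-1)^3$ satisfies $(H_2')$, and $\gamma-W\sim-C_nh^{2/3-n}$.\\
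(2) For even $\sigma\geq4$, the symbol $p=(|z|^\sigma-h)^3$ satisfies $(H_2)$, $(H_4)$ and (\ref{sigma}) with $k=3\sigma$, and $\gamma-W\sim-C_nh^{-n}h^{\frac23+\frac1\sigma(2n-\frac43)}$.\\
(3) For even $k\geq4$, the symbol $p=|z|^k(|z|^2-1)$ satisfies $(H_2)$ and $(H_4)$. Along a sequence $h\to0$, the number $0$ is an eigenvalue of multiplicity $\geq ch^{1-n}$.
\end{proposition}

\begin{remark}\rm
For $k<2n$ the bound (\ref{ziel}) is already $\Oh(h^{1-n})$, so the interest of Theorem \ref{main}(1) lies in the case $k\geq2n$. Part (2) improves on (\ref{ziel}) whenever the shell volume exceeds $h^{2/3}$. By Proposition \ref{opt}(2), $2/3$ is the best exponent valid for all $k$, even under $(H_2)$ and $(H_4)$. By Proposition \ref{opt}(3), the threshold $h^{k/2n}$ in Corollary \ref{cor} cannot be lowered.
\end{remark}

\section{Oscillatory representation and local estimates.}
Choose $\Theta\in C_0^\infty(]E_c-2\varepsilon,E_c+2\varepsilon[)$ equal to $1$ near $I$, and $\psi\in C_0^\infty(\Omega)$ equal to $1$ near $p_0^{-1}(\supp\,\Theta)$. By the functional calculus \cite[Chapters 8 and 9]{DS}, $(1-\psi^w)\Theta(P_h)$ is $\Oh(h^\infty)$ in trace norm. Up to $\Oh(h^\infty\sup|\varphi|)$, the difference $\gamma-W$ is thus of the form $\gamma_\psi-W_\psi$, with $\varphi$ multiplied by the indicator function of an interval.

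Put $f=p-E$, $F=P_h-E$, $\Pi=1_{]-\infty,0]}(F)$, and for real $\theta\in C_0^\infty$ define
$$\D(\theta)=(2\pi h)^n\,\Tr(\Pi\,\theta^w)-\int_{\{f\leq0\}}\theta\,dz .$$
As a function of $E$, $\D(\psi)$ is the distribution function of a finite signed measure of total mass zero. A real function of bounded variation is a difference of two monotone functions. Each of these is, up to a constant, a superposition of indicator functions of open or closed half-lines. Hence Theorem \ref{main} reduces to
\begin{equation}\label{goal}
\sup_{E\in\R}|\D(\psi)|\leq C\,\mathcal R(h).
\end{equation}

All functions below depend on parameters, and all bounds are uniform in them. A \textit{bump} is a real function supported in a fixed ball, with all derivatives bounded. A real function $g$ is \textit{tame} if $|\partial^\alpha g(z)|\leq C_\alpha\langle z\rangle^K$ for some $K$ and all $\alpha$. In that case $(g-e)/(1+|e|)$ is tame uniformly in $e\in\R$, and for large $|e|$ it is bounded away from $0$ on any fixed ball. This normalization will give the uniformity in $E$.

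Let $L$ be an affine map which multiplies the symplectic form by $\lambda>0$, and let $M>0$. By metaplectic invariance and dilation, $F/M$ is unitarily equivalent to the quantization of $f\circ L/M$ with Planck constant $h/\lambda$. Thus
\begin{equation}\label{scale}
\D_{f,h}(\theta)=\lambda^n\,\D_{f\circ L/M,\;h/\lambda}(\theta\circ L).
\end{equation}
In the two lemmas below, $0<h\leq1$, $f$ is any tame symbol, $F$ is any self-adjoint operator equal to $f^w$ on $\mathcal S(\R^n)$, and $\theta$ is a bump. We use the standard facts \cite[Chapter 9]{DS}
\begin{equation}\label{trn}
\Tr\,a^w=(2\pi h)^{-n}\int a\,dz,\qquad \|a^w\|_{\rm tr}\leq Ch^{-n}\sum_{|\alpha|\leq2n+1}\|\partial^\alpha a\|_{L^1}.
\end{equation}

\begin{lemma}\label{prop}
Let $\mathcal T(u)=(2\pi h)^n\Tr(e^{-iuF}\theta^w)$.\\
(a) For every $J$, with $C$ independent of $J$,
$$\mathcal T(u)=\sum_{l<J}h^l\int e^{-iuf(z)}q_l(u,z)\,dz+\Oh(h^J\langle u\rangle^{2J+C}).$$
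Here $q_0=\theta$. Each $q_l$ is linear in $\theta$ and its derivatives, with coefficients which are universal polynomials in $u$ and the derivatives of $f$.\\
(b) If $|\nabla f|\geq c$ on $\supp\,\theta$, there is $t_0>0$ such that $\mathcal T(u)=\Oh(\langle u\rangle^{-N})$ for $|u|\leq t_0/h$ and every $N$.
\end{lemma}
\pf (a) We use an ansatz polynomial in time, as in \cite{Z1}. Write the Moyal product as $f\#a\sim\sum h^jB_j(f,a)$, where $B_j$ has order $j$ in each argument. Define $q_l$ for $l\geq1$ by
$$i\partial_uq_l=\sum_{j=1}^le^{iuf}B_j(f,e^{-iuf}q_{l-j}),\qquad q_l(0,\cdot)=0 .$$
Then $q_l$ has degree at most $2l$ in $u$. Put $a=e^{-iuf}\sum_{l<J}h^lq_l$. A given Schwartz seminorm of the remainder of order $j$ in the Moyal expansion involves $j+C$ derivatives of the second factor. So that seminorm of $i\partial_ua-f\#a$ is $\Oh(h^J\langle u\rangle^{2J+C})$. Duhamel's formula and (\ref{trn}) give (a).

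(b) For $t=hu$ small, the WKB construction \cite[Chapter 10]{DS} represents $e^{-itF/h}\theta^w$, modulo $\Oh(h^\infty)$ in trace norm, as a Fourier integral operator. Its phase is $S(t,x,\xi)-\langle y,\xi\rangle$, where $\partial_tS+f(x,\partial_xS)=0$ and $S(0,x,\xi)=\langle x,\xi\rangle$. Its amplitude $A(t,x,\xi,h)$ is a bounded family of test functions supported near $\supp\,\theta$. The construction is local, and the error estimate only uses the unitarity of $e^{-itF/h}$. We have $S-\langle x,\xi\rangle=-t\Psi$ with $\Psi|_{t=0}=f$, so
$$\mathcal T(u)=\int e^{-iu\Psi(t,z)}A(t,z,h)\,dz+\Oh(h^\infty).$$
For small $t$, $|\nabla_z\Psi|\geq c/2$ on the support, and we integrate by parts.\fin

\begin{lemma}\label{local}
(a) $\D(\theta)=\Oh(1)$.\\
(b) If $|f|\geq c$ on $\supp\,\theta$, then $\D(\theta)=\Oh(h^\infty)$.\\
(c) If $|f|+|\nabla f|\geq c$ on $\supp\,\theta$, then $\D(\theta)=\Oh(h)$.\\
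(d) $\D(\{f,\theta\})=\Oh(h^2)$.
\end{lemma}
\pf Part (a) follows from (\ref{trn}).

(b) Split $\theta$ according to the sign of $f$. The negative part is treated like the positive one, with $-F$ and $1-\Pi$ in place of $F$ and $\Pi$. So let $f\geq c$ on $\supp\,\theta$. Take bumps $\chi,\chi_1$ supported in $\{f\geq c/2\}$, with $\chi_1=1$ on a fixed neighbourhood of $\supp\,\chi$, and put $b=\chi f^{-1/2}$. The symbolic calculus gives
$$Fb^wb^w=(\chi^w)^2+h\,\chi_1^wB\chi_1^w+\Oh(h^\infty)$$
in trace norm, with $\|B\|=\Oh(1)$. Since $\Pi F\leq0$, we have $\Tr(\Pi Fb^wb^w)=\Tr(b^w\Pi Fb^w)\leq0$. In Hilbert--Schmidt norm this yields
$$\|\Pi\chi^w\|_{HS}^2\leq Ch\|\Pi\chi_1^w\|_{HS}^2+\Oh(h^\infty).$$
Iterating with nested cut-offs, $\|\Pi\chi^w\|_{HS}=\Oh(h^\infty)$. If $\chi=1$ near $\supp\,\theta$, then $\theta^w=\chi^w\theta^w\chi^w+\Oh(h^\infty)$, and (b) follows.

(c) This is the classical local Weyl law. We include a proof because we need its uniformity. By (b) we may assume $|\nabla f|\geq c$ near $\supp\,\theta$. By polarization we may assume $\theta=\chi^2$, and we may replace $\theta^w$ by $(\chi^w)^2$ at the cost of $\Oh(h)$. Let $\mu$ be the positive measure $X\mapsto(2\pi h)^n\Tr(1_X(F)(\chi^w)^2)$, and let $\mu_0$ be the image of $\chi^2dz$ under $f$. They have the same mass, and $\mu_0$ has a bounded density. Esseen's inequality \cite[XVI.3]{Fel} says that their distribution functions differ by at most
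$$C\int_{|u|\leq U}|\hat\mu(u)-\hat\mu_0(u)|\frac{du}{|u|}+\frac CU,\qquad U>0 .$$
Take $U=t_0/h$. Modulo $\Oh(h^\infty)$, the symbol of $(\chi^w)^2$ is a bump $\chi^2+\Oh(h)$, supported in $\supp\,\chi$.

For $|u|\leq1$, Lemma \ref{prop}(a) applied to $f\chi^2$ shows that $(\hat\mu-\hat\mu_0)'=\Oh(h)$, so $\hat\mu-\hat\mu_0=\Oh(h|u|)$. For $1\leq|u|\leq h^{-1/3}$, Lemma \ref{prop}(a) with large $J$ and integration by parts give $\hat\mu-\hat\mu_0=\Oh(h/|u|)$. For $h^{-1/3}\leq|u|\leq U$, both transforms are $\Oh(|u|^{-4})$ by Lemma \ref{prop}(b) and integration by parts, hence again $\Oh(h/|u|)$. This proves (c).

(d) In trace norm, $\frac ih[F,\theta^w]=\{f,\theta\}^w+\Oh(h^{2-n})$. Moreover $\Tr(\Pi[F,\theta^w])=0$, as we see by approximating $\Pi$ by $1_{[-j,0]}(F)$. Finally $\int g(f)\{f,\theta\}dz=0$ for every smooth $g$, hence in the limit for $g=1_{]-\infty,0]}$.\fin

\section{Scaling and dynamics near the equilibrium.}
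In this section we assume $(H_2)$ and $(H_4)$, with $z_0=0$. Put $\rho=h^{1/\sigma}\geq h^{1/2}$, and for $\rho\leq r\leq1$ let
$$f_r(w)=r^{-k}\big(p(rw,h)-E_h\big).$$
By (\ref{sigma}) and Taylor's formula,
\begin{equation}\label{taylor}
f_r(w)\sim\sum_{j,l\geq0}r^j(h/r^\sigma)^l\,g_{j,l}(w),\qquad g_{0,0}=\pk,
\end{equation}
where $g_{j,l}$ is a polynomial of degree at most $k+j$. For $|rw|\leq C$, the error left by the terms with $j+l<J$ is $\Oh((r+h/r^\sigma)^J\langle w\rangle^{k+J})$, with all its derivatives. The function $f_r$ is tame, because its derivatives of order $\geq k$ are $\Oh(\langle w\rangle^K)$ and the others are bounded at the origin.

By $(H_4)$ and Euler's identity, $\nabla\pk\neq0$ outside the origin. So $|\nabla f_r|\geq c$ on any fixed shell when $R\rho\leq r\leq r_0$, with $R$ large and $r_0$ small. Fix a radial $\chi_0\in C_0^\infty(\{|z|<1\})$ equal to $1$ for $|z|\leq1/2$. Put $\chi(z)=\chi_0(z)-\chi_0(2z)$ and $\chi_r=\chi(\cdot/r)$. Sums over $r$ run over powers of $2$.

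\begin{lemma}\label{shells}
Uniformly in $E\in\R$, we have $\sum_{R\rho\leq r\leq r_0}\D(\psi\chi_r)=\Oh(h)$.
\end{lemma}
\pf Put $e=E-E_h$, so that $f(rw)=r^kf_r(w)-e$. Apply (\ref{scale}) with $M=r^k+|e|$, and Lemma \ref{local}(c). For every bump $\theta$ supported in the shell $1/4\leq|w|\leq1$ we get
\begin{equation}\label{oneshell}
\D(\theta(\cdot/r))=\Oh(r^{2n-2}h).
\end{equation}
For $n\geq2$ we sum these bounds.

For $n=1$ summation would lose a logarithm. We avoid it by transporting the cut-off along the flow. By (\ref{oneshell}) we can discard any bounded number of shells, and so enlarge $R$ and reduce $r_0$. We can also assume $\psi=1$, since $\psi-\psi(0)$ is $\Oh(r)$ at scale $r$. On the shells with $r\leq|e|^{1/k}/R$, Lemma \ref{local}(b) gives $\Oh(h^2/r^2)$, and these bounds sum to $\Oh(h)$. There remain the shells with $r\geq R|e|^{1/k}$, on which $r^{-k}f(r\,\cdot)$ is close to $\pk$.

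We construct $T$, smooth and homogeneous of degree $2-k$, with $\{\pk,T\}=1$ in a conic neighbourhood of $\{\pk=0\}$. In polar coordinates let $\pk=|z|^kA(\vartheta)$ and $T=|z|^{2-k}B(\vartheta)$. The equation reads $kAB'+(k-2)A'B=\pm1$, with a sign fixed by the orientation. The zeros of $A$ are simple. Near each of them we write $d\vartheta=J(A)\,dA$, and
$$B=\pm\frac1k\int_0^1\lambda^{-2/k}J(\lambda A)\,d\lambda$$
is a smooth solution because $k>2$. We extend $B$ smoothly to the circle. Now
$$\chi_r=\{f,\chi_rT\}+\chi_r(1-\{\pk,T\})-\chi_r\{f-\pk,T\}-T\{f,\chi_r\}.$$
After rescaling, the first two terms contribute $\Oh(h^2/r^2)$, by parts (d) and (b) of Lemma \ref{local}. The third contributes $\Oh(h(r+h/r^\sigma))$, by (\ref{taylor}) and (\ref{oneshell}). These bounds sum to $\Oh(h)$. The last terms telescope. Their sum consists of two rescaled bumps, on the two extreme shells, and contributes $\Oh(h)$ by (\ref{oneshell}).\fin

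\section{Normal forms and plates.}
We now make no assumption on the critical set. A \textit{plate} is an affine map
$$L(y,w)=z_1+A(ay,bw),\qquad (y,w)\in\R\times\R^{2n-1},$$
where the matrices $A$ and $A^{-1}$ are bounded, $0<a\leq Cb$ and $ab\geq h$. We put
$$|L|=ab^{2n-1},\qquad \hbar=h/ab\leq1,\qquad\kappa=a/b\leq C .$$
The pair $(f,\theta)$ is \textit{adapted} to $L$ if $\theta\circ L$ is a bump and $G=f\circ L/M$ is tame for some $M>0$. We say that $G$ has \textit{order at most $m$} on a set if, on this set,
\begin{equation}\label{order}
\max_{j+|\beta|\leq m}\kappa^{|\beta|}|\partial_y^j\partial_w^\beta G|\geq c .
\end{equation}
Up to the value of $c$, condition (\ref{order}) is invariant under $y\mapsto y+\phi(w)$ when $\phi$ has bounded derivatives. Indeed, such a substitution preserves the module generated by the vector fields $\partial_y$ and $\kappa\partial_{w_j}$.

\begin{proposition}\label{plates}
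If $(f,\theta)$ is adapted to $L$ and $G$ has order at most $m$ on $\supp(\theta\circ L)$, then $\D(\theta)=\Oh(|L|\hbar^{2/3})$.
\end{proposition}

We need two lemmas. The first starts the induction.

\begin{lemma}\label{base}
If $(f,\theta)$ is adapted to $L$, then $\D(\theta)=\Oh(|L|)$. If moreover $|G|\geq c$ on $\supp(\theta\circ L)$, then $\D(\theta)=\Oh(|L|\hbar)$.
\end{lemma}
\pf The singular values of the linear part of $L$ are comparable to $a,b,\dots,b$. After a bounded linear change of $(y,w)$ we may therefore take $A$ orthogonal. Since $U(n)$ is transitive on the sphere, a rotation of $w$ makes $A$ unitary, with $y$ and $w_1$ conjugate variables. Cut $\theta\circ L$ in the other $2n-2$ variables into $\Oh(\kappa^{1-n})$ pieces of size $\kappa^{1/2}$. Each piece becomes a bump under an affine map which multiplies the symplectic form by $ab$, and $G$ remains tame. We apply (\ref{scale}) and Lemma \ref{local}(a) or (b), and note that $\kappa^{1-n}(ab)^n=|L|$.\fin

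The second lemma is a simple relative of the higher order Glaeser inequalities of Ghisi and Gobbino \cite{GG}.

\begin{lemma}\label{glaeser}
Let $g$ have bounded derivatives of all orders $\geq 0$. For $\nu>0$ and $l=|\beta|\geq1$,
$$\int_{\{|w|\leq C,\ g\neq0\}}|g|^\nu\,\Big|\frac{\partial^\beta g}{g}\Big|^{\frac{2}{3l}}dw=\Oh(1).$$
\end{lemma}
\pf The operator $\partial^\beta$ is a linear combination of $l$-th powers of directional derivatives. By Fubini's theorem it suffices to treat one variable. Let $S_i=\{2^{-i-1}<|g|\leq2^{-i}\}$; only large $i$ need attention. Cut the line into intervals of length $2^{-i\nu/2}$. On each interval, a Taylor polynomial $Q$, of degree depending only on $\nu$ and $l$, satisfies $|g-Q|+|g^{(l)}-Q^{(l)}|\leq C4^{-i}$. Hence, on $S_i$,
$$|g^{(l)}/g|\leq1+2|Q^{(l)}/Q|\leq1+2\Big(\sum_\zeta|w-\zeta|^{-1}\Big)^l,$$
where $\zeta$ runs over the complex roots of $Q$. The integral of $|w-\zeta|^{-2/3}$ over the interval is bounded. So $S_i$ contributes $\Oh(2^{-i\nu}2^{i\nu/2})$, which is summable.\fin

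\noindent\textit{Proof of Proposition \ref{plates}.} We argue by induction on $m$. The case $m=0$ is Lemma \ref{base}. Let $m\geq1$.\medskip

\noindent\textbf{Normal form.} By a partition of unity we may assume that $\theta\circ L$ is supported in a ball of small fixed radius $\eta_0$, at whose centre $Y_0$ condition (\ref{order}) holds. If it holds there through a derivative of order less than $m$, the induction hypothesis applies. If it holds through a derivative with $\beta\neq0$, then $\kappa\geq c'$. In that case $L$ composed with any rotation is still a plate, and we rotate so that the $m$-th derivative in $y$ is bounded below. We are left with the case $|\partial_y^mG(Y_0)|\geq c$, where $c$ is independent of $\eta_0$.

If $|\partial_y^{m-1}G(Y_0)|\geq C\eta_0$ with $C$ large, the induction hypothesis applies again. Otherwise, for $\eta_0$ small, the implicit function theorem solves $\partial_y^{m-1}G=0$ by $y=\phi(w)$ on a fixed neighbourhood of the support. With $s=y-\phi(w)$, Taylor's formula gives there
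\begin{equation}\label{nf}
H(s,w):=G(s+\phi(w),w)=s^mU(s,w)+\sum_{\mu=2}^mc_\mu(w)s^{m-\mu},
\end{equation}
with $|U|\geq c$ and $|\partial_s^{m-1}H|\geq c|s|$. The functions $\phi$, $U$, $c_\mu$ have bounded derivatives, and we extend them with this property to the whole space.\medskip

\noindent\textbf{The two scales.} For $t>0$ define
$$d(t,w)=\min\Big\{t^{1/2},\ \Big(\frac{t^\mu}{|\partial^\beta c_\mu(w)|}\Big)^{1/|\beta|}\ :\ 2\leq\mu\leq m,\ 1\leq|\beta|<2\mu\Big\}.$$
For $\lambda\geq1$ we have
\begin{equation}\label{doubling}
\lambda^{1/2}d(t,w)\leq d(\lambda t,w)\leq\lambda^md(t,w).
\end{equation}
Let
$$t_1(w)=\max_{\mu,\ |\beta|<\mu}\big(\kappa^{|\beta|}|\partial^\beta c_\mu(w)|\big)^{1/(\mu-|\beta|)},$$
with $t_1=0$ if $m=1$. Let $t_2(w)$ be the solution of $t_2\,d(t_2,w)=\hbar$, and put $t_*=\max(t_1,t_2)$. The normal and tangential scales at $(s,w)$ are
$$t=\max(|s|,t_*(w)),\qquad d=d(t,w).$$
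On bounded sets they satisfy
\begin{equation}\label{basic}
d^2\leq t\leq C,\qquad td\geq\hbar,\qquad\kappa t\leq Cd .
\end{equation}
For the last inequality, consider the terms defining $d$. Those with $|\beta|<\mu$ are at least $\kappa t$ because $t\geq t_1$, and the others are at least $ct$. Moreover, for all $\beta$,
\begin{equation}\label{symb}
|\partial^\beta c_\mu(\tilde w)|\leq C_\beta\,t^\mu d^{-|\beta|}\quad\text{if }|\tilde w-w|\leq d .
\end{equation}
For $|\beta|\geq2\mu$ this follows from $d^2\leq t\leq C$. For $|\beta|<2\mu$ it holds at $\tilde w=w$ by definition, and Taylor's formula extends it.

We claim that the metric $ds^2/t^2+dw^2/d^2$ is slowly varying. Let $|\tilde s-s|\leq\eta t$ and $|\tilde w-w|\leq\eta d$. By (\ref{symb}), the numbers $t^{-\mu}d^{|\beta|}|\partial^\beta c_\mu|$ change by $\Oh(\eta)$ between $w$ and $\tilde w$. By (\ref{basic}), so do the numbers $t^{|\beta|-\mu}\kappa^{|\beta|}|\partial^\beta c_\mu|$. For small $\eta$ it follows that $d/2\leq d(t,\tilde w)\leq2d$. It also follows that each of $|\tilde s|$, $t_1(\tilde w)$, $t_2(\tilde w)$ is at most $2t$, and that one which was equal to $t$ at $(s,w)$ is at least $t/2$. With (\ref{doubling}) this proves the claim.

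Hence \cite[Section 1.4 and Lemma 18.4.4]{Hor2} there is a partition of unity near the support of $\theta$, subordinate to metric balls $B_i$ of any small fixed radius $\eta$. These balls have bounded overlap, and the derivatives of the partition are bounded in the metric. We write $\theta=\sum\theta_i$ accordingly. Let $(s_i,w_i)$ be the centre of $B_i$, and let $t_i,d_i$ be the scales there. (From now on $t_i$ always refers to the ball $B_i$, while $t_1(w)$ and $t_2(w)$ keep their argument.)\medskip

\noindent\textbf{The new plates.} Set
$$L_i(y',w')=L\big(\phi(w_i)+s_i+t_iy'+d_i\nabla\phi(w_i)\cdot w',\ w_i+d_iw'\big).$$
The shear in this formula changes $A$ by a bounded factor, since $\kappa\leq C$. So by (\ref{basic}), $L_i$ is a plate with sides $at_i$ and $bd_i$, and
$$|L_i|=|L|\,t_id_i^{2n-1},\qquad\hbar_i=\frac{\hbar}{t_id_i},\qquad\kappa_i=\frac{\kappa t_i}{d_i}.$$
By (\ref{nf}) and (\ref{symb}), the function $H_i(s',w')=t_i^{-m}H(s_i+t_is',w_i+d_iw')$ has bounded derivatives on a ball independent of $\eta$. The function $G_i=f\circ L_i/(Mt_i^m)$ equals $H_i(y'-\phi_i(w'),w')$ near the origin, where
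$$\phi_i(w')=t_i^{-1}\big(\phi(w_i+d_iw')-\phi(w_i)-d_i\nabla\phi(w_i)\cdot w'\big).$$
Since $d_i^2\leq t_i$, the derivatives of $\phi_i$ are locally bounded. So $\theta_i\circ L_i$ is a bump, and the derivatives of $G_i$ are bounded at the origin. The linear part of $L^{-1}L_i$ has norm $\Oh(t_i^{1/2})$, so the derivatives of $G_i$ of order $\geq2m$ inherit the global bounds of those of $G$. Thus $G_i$ is tame, and $(f,\theta_i)$ is adapted to $L_i$. The order of $G_i$ can be read on $H_i$.\medskip

\noindent\textbf{Estimate on each plate.} We fix $\Lambda$ large and $\eta_1$ small, and then $\eta$ small enough.

Suppose first that $B_i$ contains a point with $|s|>\Lambda t_*(w)$. At this point $|c_\mu|\leq(|s|/\Lambda)^\mu$, so $|H|\geq ct^m$ by (\ref{nf}). Hence $|H_i|\geq c'$ on the whole ball, and Lemma \ref{base} gives
\begin{equation}\label{outer}
\D(\theta_i)=\Oh(|L_i|\hbar_i).
\end{equation}
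Otherwise $B_i\subset\{|s|\leq\Lambda t_*(w)\}$, and we claim that
\begin{equation}\label{inner}
\D(\theta_i)=\Oh(|L_i|\hbar_i^{2/3}).
\end{equation}
There are three cases.
\begin{itemize}
\item If $t_i=t_2(w_i)$, then $\hbar_i=1$ and Lemma \ref{base} applies.
\item If $|s_i|\geq\eta_1t_i$, then $|\partial_{s'}^{m-1}H_i(0)|\geq c\eta_1$.
\item In the remaining case $t_i=t_1(w_i)$, and $\kappa^{|\beta|}|\partial^\beta c_\mu(w_i)|=t_i^{\mu-|\beta|}$ for some $|\beta|<\mu$. This says that $\kappa_i^{|\beta|}|\partial_{s'}^{m-\mu}\partial_{w'}^\beta H_i|=(m-\mu)!$ at the point $(-s_i/t_i,0)$, which lies within $\eta_1$ of the origin.
\end{itemize}
In the last two cases $H_i$ has order at most $m-1$ on the ball. So (\ref{inner}) follows from the induction hypothesis.\medskip

\noindent\textbf{Summation.} The volume of $B_i$ is comparable to $t_id_i^{2n-1}$. By slow variation and bounded overlap, (\ref{outer}) and (\ref{inner}) give
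$$|\D(\theta)|\leq C|L|\int_{|w|\leq C}\Big(\int_{\R}\frac{\hbar}{td}\,ds+\int_{|s|\leq\Lambda t_*}\Big(\frac\hbar{td}\Big)^{2/3}ds\Big)dw .$$
Put $d_*=d(t_*,w)$. By (\ref{doubling}), $td\geq t_*d_*(t/t_*)^{3/2}$, and we know that $t_*d_*\geq\hbar$. Both inner integrals are therefore at most
$$Ct_*\Big(\frac\hbar{t_*d_*}\Big)^{2/3}=C\hbar^{2/3}\Big(\frac{t_*}{d_*^2}\Big)^{1/3}.$$
By the definition of $d$,
$$\frac{t_*}{d_*^2}=\max\Big\{1,\ t_*^{1-2\mu/|\beta|}\,|\partial^\beta c_\mu|^{2/|\beta|}\ :\ 1\leq|\beta|<2\mu\Big\}.$$
The exponents of $t_*$ are negative, and $t_*\geq|c_\mu|^{1/\mu}$. So where $c_\mu\neq0$, the term indexed by $(\mu,\beta)$ is at most $|c_\mu|^{1/\mu}|\partial^\beta c_\mu/c_\mu|^{2/|\beta|}$. On $\{c_\mu=0\}$ it vanishes almost everywhere, as do all derivatives of $c_\mu$. By Lemma \ref{glaeser}, the integral of $(t_*/d_*^2)^{1/3}$ is bounded. This completes the induction.\fin

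\section{Proof of the main results.}
\textbf{Proof of Theorem \ref{main}.} We prove (\ref{goal}). For large $|E|$ it follows from Lemma \ref{local}(b), so let $E$ be bounded.\medskip

\noindent\textit{(2) Finite type.} By compactness, if $\varepsilon$ and $h$ are small, there is $m$ such that $\max_{1\leq|\alpha|\leq m}|\partial^\alpha p|\geq c$ on $\Omega$. Proposition \ref{plates}, with $L$ the identity, gives $\D(\psi)=\Oh(h^{2/3})$.\medskip

\noindent\textit{(1) Real principal type.} For small $\varepsilon$, $z_0=0$ is the only critical point of $p_0$ in $\overline\Omega$. We split $\psi$ into three parts: a part supported away from $0$, the shells of Lemma \ref{shells}, and a core $\theta$ supported in $|z|\leq C\rho$. The first two contribute $\Oh(h)$, by Lemmas \ref{local}(c) and \ref{shells}.

For the core, take the plate $L(w)=\rho w$ and $M=\rho^k+|E-E_h|$. If $|E-E_h|/\rho^k$ is large, $G$ has order $0$ on the support. Otherwise it has order at most $k$, because the $k$-th derivatives of $f_\rho$ are those of $\pk$ up to $\Oh(\rho)$. Proposition \ref{plates} gives
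$$\D(\theta)=\Oh\big(\rho^{2n}(h/\rho^2)^{2/3}\big)=\Oh\big(h^{\frac23+\frac1\sigma(2n-\frac43)}\big).$$

\noindent\textit{(3) Arbitrary symbols.} We may assume $\nu<1/2$. Cut $\psi$ into bumps on balls of radius $\ell=h^{\nu/2}$ with bounded overlap, and choose $m$ with $\ell^m\leq h^{N+1}$. For a ball with centre $z_1$, let $M=\max_{|\alpha|\leq m}\ell^{|\alpha|}|\partial^\alpha f(z_1)|$.

If $M\geq\ell^m$, then $G=f(z_1+\ell\,\cdot)/M$ is tame. On the unit ball it differs by $\Oh(\ell)$ in $C^m$ from a polynomial of degree at most $m$ and of norm comparable to $1$. So it has order at most $m$. By Proposition \ref{plates}, these balls contribute $\Oh((h/\ell^2)^{2/3})=\Oh(h^{2/3-\nu})$ in total.

If $M<\ell^m$, then $|f|\leq C\ell^m\leq h^N$ on the ball. By Lemma \ref{base}, these balls contribute at most $C\,\Vol\{z\in\Omega:|p-E|\leq h^N\}$.\fin

\noindent\textbf{Proof of Corollary \ref{cor}.} The error in (\ref{mainest}) is $o(h^{-n}\delta^{2n/k})$ in case (1). In case (2) it is $\Oh(h^{1-n})$, since $\sigma\leq2n-1\leq6n-4$. It remains to evaluate $(2\pi h)^nW$. The region away from $z_0=0$ contributes $\Oh(\delta)$.

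For $R\rho\leq r\leq r_0$, the image of $\chi(w)dw$ under $f_r$ has a bounded density $v_r$. By (\ref{taylor}),
$$v_r(s)=\mathrm{Lvol}(0)\int_0^\infty\chi(\lambda)\lambda^{2n-k-1}d\lambda+\Oh(|s|+r+h/r^\sigma),$$
where we view the radial function $\chi$ as a function of $\lambda=|w|$. The shell of radius $r$ contributes
$$\delta\, r^{2n-k}\int\varphi(s)\,v_r(\delta s/r^k)\,ds .$$

If $k>2n$, the shells with $r\geq R\delta^{1/k}$ thus contribute $\Oh(\delta^{2n/k}R^{2n-k})$. On the remaining region put $z=\delta^{1/k}w$. By (\ref{taylor}), $(p-E_h)/\delta\to\pk(w)$. The function $\varphi$ has countably many discontinuities, and the level sets of $\pk$ have measure zero, so dominated convergence applies. Letting $R\to\infty$, we obtain $\delta^{2n/k}(\int\varphi(\pk(w))dw+o(1))$. Polar coordinates give (1).

If $k=2n$, the region $|z|\leq R\delta^{1/k}$ has volume $\Oh(\delta)$. There are $k^{-1}\log_2(1/\delta)+\Oh(1)$ other shells, and $\int\chi(\lambda)d\lambda/\lambda=\log2$. The errors in $v_r$ have a bounded sum, and (2) follows.\fin

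\noindent\textbf{Proof of Theorem \ref{long}.} Let $z_0=0$, $F=P_h-E_h$ and $r_1=\delta^{1/k}$. In the given range of $\delta$, $\omega=r_1+h/r_1^\sigma$ is bounded by a positive power of $h$. Also $(r_1/r)^{k-2}=c_0^{2-k}h/r_1^2\leq C\omega$. So for $\eta>0$ small we can choose $R$ comparable to $h^{-\eta}$ such that $r/(Rr_1)$ is a positive power of $2$. We write
$$\varphi(F/\delta)=\frac1{2\pi}\int\hat\varphi(-u)e^{-iuF/\delta}du,$$
where $u$ stays in a compact subset of $\R\setminus\{0\}$.

The difference $\psi_r-\psi_{Rr_1}$ is a sum of $\Oh(\log\frac1h)$ terms $\psi_{r'}-\psi_{r'/2}$, with $Rr_1\leq r'\leq r$. After the dilation by $r'$, the symbol is $f_{r'}$, the Planck constant is $h'=h/r'^2$, and $u$ becomes $u'=ur'^k/\delta$. We have $|u'|\geq cR^k$ and $h'|u'|\leq c_0^{k-2}|u|\leq t_0$. By Lemma \ref{prop}(b), these terms contribute $\Oh(h^\infty)$.

For $\psi_{Rr_1}$ the same dilation gives $h'\leq\omega$ and $|u'|\leq CR^k$. If $\eta$ is small, the remainder in Lemma \ref{prop}(a) is then an arbitrarily high power of $h$ for large $J$. The construction of the $q_l$ commutes with dilations. So in the variable $w=z/r_1$,
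$$\Tr\big(\psi_{Rr_1}^we^{-iuF/\delta}\big)\sim(2\pi h)^{-n}r_1^{2n}\sum_l\Big(\frac h{r_1^2}\Big)^l\int e^{-iuf_{r_1}(w)}q_l(u,w)\,dw,$$
where $q_l$ is built from $f_{r_1}$ and $\psi(w/R)$.

We insert (\ref{taylor}) and expand $e^{-iu(f_{r_1}-\pk)}$. This is legitimate because $\omega R^{k+1}$ is still a positive power of $h$ for small $\eta$. Note also that $h/r_1^2=r_1^{\sigma-2}(h/r_1^\sigma)$. We obtain a series in $r_1$ and $h/r_1^\sigma$. Its coefficients are finite combinations, polynomial in $u$, of the integrals
$$\int e^{-iu\pk(w)}w^\alpha\,\partial_w^\beta\big(\psi(w/R)\big)\,dw .$$
Since $|\nabla\pk|\geq c|w|^{k-1}$, integration by parts shows that each integral equals its limit as $R\to\infty$, up to $\Oh(R^{-\infty})$. This limit does not depend on $\psi$, and it vanishes if $\beta\neq0$. Integration against $\hat\varphi(-u)$ finishes the proof.\fin

\noindent\textbf{Proof of Proposition \ref{opt}.} Let $X=|z|^2$. The operator $X^w$ has eigenvalues $h(2|\alpha|+n)$, $\alpha\in\mathbb N^n$. For bounded $\lambda\geq0$, the number of those not exceeding $\lambda$ is
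\begin{equation}\label{count}
\frac{\lambda^n}{n!\,(2h)^n}+\Oh(h^{1-n}),
\end{equation}
and the main term equals $(2\pi h)^{-n}\Vol\{X\leq\lambda\}$.

The Moyal formula gives $X\#X^j=X^{j+1}-h^2j(j-1+n)X^{j-1}$. By induction on the degree, for every polynomial $g$ we have $g(X)^w=g_h(X^w)$, where $g_h$ is a real polynomial with the same leading term and
$$g_h(\lambda)=g(\lambda)+h^2\Big(\frac n2g''(\lambda)+\frac\lambda3g'''(\lambda)\Big)+\Oh(h^4)$$
coefficientwise.

Take $g=(\lambda^s-1)^3$ with $s\geq1$. Then $h^{-2}g_h(1+h^{2/3}Y)=s^3(Y^3+2)+\Oh(h^{2/3})$. So exactly one of the three roots of $g_h$ near $1$ is real, namely
$$\lambda_h=1-2^{1/3}h^{2/3}+\Oh(h^{4/3}).$$
The other roots stay away from $[0,\infty[$. On this half-line, $g_h\leq0$ exactly when $\lambda\leq\lambda_h$. By (\ref{count}), the number of non-positive eigenvalues of $g(X)^w$ minus the Weyl volume is
$$-C_nh^{2/3-n}+\Oh(h^{1-n}).$$
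For $s=1$ this proves (1), because the lower end of $I$ is a regular value and contributes $\Oh(h^{1-n})$.

For (2), the dilation $z=h^{1/\sigma}w$ turns $p$ into $h^3g(|w|^2)$ with $s=\sigma/2$. It turns the Planck constant into $h^{1-2/\sigma}$, and the same formula applies.

For (3), take $g=\lambda^{k/2}(\lambda-1)$. Then $g_h$ has a simple real root $1+\Oh(h^2)$, continuous in $h$. Along a sequence $h\to0$ this root belongs to $h(n+2\mathbb N)$. It is then an eigenvalue of $X^w$ of multiplicity at least $ch^{1-n}$.\fin

\end{document}
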